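# Quantum cohomology and the volume of divisors

Claude

*Autonomous unpublished manuscript*

## Introduction

Beauville [B] computed the quantum cohomology of complete intersections of large index. In dimension at least 3 these have Picard number one, so all their big divisors are ample. A Fano manifold $X$ of higher Picard number may have big divisors $\xi$ which are not nef. The volume $\operatorname{vol}(\xi)=\lim n!\,h^0(s\xi)/s^n$, where $n=\dim X$, is then an intersection number on another birational model of $X$, usually a singular one. Do the Gromov–Witten invariants of $X$ see these models? This is known for toric varieties [G-W] and for a smooth blow-down [I3]; the latter case is the basis of the irrationality results of [K-K-P-Y].

This note gives a formula for the volume in terms of genus zero invariants. Let $\sum J_\beta(z)q^\beta$ be the $J$-function of $X$, and let $\widehat\Gamma_X=\prod\Gamma(1+\delta_i)$, where the $\delta_i$ are the Chern roots of $T_X$. The *central charge* of $X$ is the function
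$$Z(\xi)=\sum_\beta e^{-\xi\cdot\beta}\int_X e^{\xi}\,\widehat\Gamma_X\,J_\beta(-1),\qquad \xi\in H^2(X,\mathbf R).$$

**Theorem.**— *Let $X$ be a Fano manifold of dimension $n$ whose Cox ring is a complete intersection. Then $Z$ is positive on $H^2(X,\mathbf R)$, and for every big class $\xi$*
$$Z(s\xi)=\frac{s^n}{n!}\operatorname{vol}(\xi)+O(s^{n-1})\qquad(s\to+\infty).$$

For $\xi$ ample this just records the term $\beta=0$. For $\xi$ not nef, individual terms of the series can grow exponentially with $s$. The Theorem says that they cancel, and that what remains is the volume.

The hypothesis holds for toric varieties, for the complete intersections of [B] in dimension at least 3, and for Fano manifolds with a torus action of complexity one [A-D-H-L]. The degrees of the equations need not be nef, and nothing is assumed about the singularities of the birational models.

There are two applications. In a minimal model program with scaling of a general ample class, at most $\sum b_{2i}(X)$ birational steps change the intersection form. Moreover the volume, the effective cone and the movable cone are symplectic invariants in this class of manifolds.

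I expect the Theorem to hold for every Fano manifold, but I have not been able to prove this. Only §1 below is established in that generality.

The proof goes through a Mellin–Barnes integral. Such integrals for central charges appear in [H-R] and [A-L], and the toric case goes back to Iritani [I1, I2]. Their tropical limit in the ample cone is studied in [A-G-I-S]. The idea that they are equivariant volumes of spaces of discs is due to Givental [G1] and to Gerasimov–Lebedev–Oblezin [G-L-O]. I use it by replacing discs with jets of the spectrum of the Cox ring, which are controlled by a theorem of Mustaţă [M]. The shift by $c_1\log k$ for jets of order $k$ is the one found by Demailly [D].

## 1. The central charge of a Fano manifold

In this section $X$ is any complex Fano manifold, of dimension $n$ and Picard number $\rho$. Put $c_1=-K$. Curve classes are taken in the lattice $N=\operatorname{Hom}(\operatorname{Pic}X,\mathbf Z)$. Let $H$ be the even cohomology of $X$, graded by complex degree, and put $b=\dim H$.

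For $D\in H^2(X)$ and $a\in H$ homogeneous, the quantum product is a finite sum
$$D*a=\sum_\beta q^\beta(D*a)_\beta,\qquad \deg(D*a)_\beta=\deg a+1-c_1\cdot\beta.\tag{1.1}$$
Define endomorphisms $S_\beta(z)$ of $H$ by $S_0=\mathrm{Id}$ and
$$\int_X(S_\beta a)\,a'=\Big\langle a,\frac{a'}{z-\psi}\Big\rangle_{0,2,\beta}\qquad(\beta\neq0).$$
Then $J_\beta=S_\beta 1$, and the quantum differential equation [G2] reads
$$(D+z\,D\cdot\beta)\,S_\beta a=\sum_{\beta'+\beta''=\beta}S_{\beta'}(D*a)_{\beta''}.\tag{1.2}$$

Take $D=c_1$ and $z=-1$, and put $\sigma_d=\sum_{c_1\cdot\beta=d}\|S_\beta(-1)\|$. Move the term $\beta''=0$ of (1.2) to the left. Since the commutator with $c_1$ is nilpotent, we get $\sigma_d\le \frac Cd(\sigma_{d-1}+\dots+\sigma_{d-n-1})$. Hence $\sigma_d$ decreases faster than any geometric sequence, and
$$Z_a(\xi)=\sum_\beta e^{-\xi\cdot\beta}\int_Xe^\xi\,\widehat\Gamma_X\,S_\beta(-1)a$$
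is an entire function of $\xi$. We have $Z_1=Z$, and (1.2) becomes
$$\partial_DZ_a=\sum_\beta e^{-\xi\cdot\beta}Z_{(D*a)_\beta}.\tag{1.3}$$

This system restricts the possible limits of $s^{-n}Z(s\xi)$.

**Proposition 1.**— *Let $\omega\in H^2(X,\mathbf R)$ and let $I$ be an open interval. Assume that as $s\to+\infty$, locally uniformly for $t\in I$:*

(i) *$(\partial_K^jZ)(s(\omega+tK))=O(s^n)$ for every $j\geq0$;*

(ii) *$s^{-n}Z(s(\omega+tK))$ converges to a function $v(t)$.*

*Then $v$ is locally polynomial outside a subset of $I$ with at most $b$ elements.*

Let $\mathcal R$ be the ring of finite linear combinations of the functions $s\mapsto e^{-\alpha s}$, $\alpha\in\mathbf R$. It is a domain. For $a$ in a homogeneous basis of $H$ containing $1$, put
$$y_a(x)=e^{-x\deg a}Z_a(s\omega+xK),$$
and let $\partial=d/dx$. By (1.1) and (1.3), the vector $y=(y_a)$ satisfies $(\partial+\mu)y=e^xAy$. Here $\mu$ is the diagonal matrix of degrees, and $A$ has entries in $\mathcal R$. Therefore
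$$(\partial-j+\mu)(e^{jx}y)=A\,e^{(j+1)x}y\qquad(j\ge 0).$$

Multiply by the adjugate of $\partial-j+\mu$ and iterate. This gives a nonzero $\Delta\in\mathbf C[\partial]$ and row vectors $r_0,\dots,r_b\in\mathcal R[\partial]^b$ such that $\Delta(e^{jx}y_1)=r_j(e^{bx}y)$. These $b+1$ rows are linearly dependent. After moving the exponentials to the left, we obtain an equation
$$\sum_{j=0}^be^{jx}P_j(\partial)\,y_1=0,\tag{1.4}$$
with $P_j\in\mathcal R[\partial]$ not all zero.

For $P_j\ne0$, let $e^{-\alpha_js}p_j(\partial)$ be its dominant term as $s\to+\infty$. The convex function $\max_j(jt-\alpha_j)$ has integer slopes between $0$ and $b$, so it has at most $b$ corners. Near any other point of $I$ the maximum is attained by a single index $j$. There (1.4) and (i) give $p_j(\partial)y_1=O(e^{-\delta s})$ at $x=st$, for some $\delta>0$.

Write $p_j=\partial^{e}p$ with $p(0)\neq0$. Since $\partial=s^{-1}\partial_t$, the function
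$$p(s^{-1}\partial_t)\,\partial_t^{e}\big(s^{-n}y_1(st)\big)$$
tends to $0$. By (ii) it tends to $p(0)v^{(e)}$ as a distribution. Hence $v^{(e)}=0$ near our point. ∎

## 2. Cox rings which are complete intersections

From now on the Cox ring $R=\bigoplus_{L\in\operatorname{Pic}X}H^0(X,L)$ is of the form
$$R=\mathbf C[x_1,\dots,x_m]/(f_1,\dots,f_r),\qquad m-r=n+\rho.$$
The $x_i$ are nonzero in $R$ and homogeneous of degrees $D_i\ne0$. The $f_j$ are homogeneous of degrees $L_j$.

The torus $T=N\otimes\mathbf C^*$ acts on $W=\operatorname{Spec}R$. For any ample class the semistable locus of $W$ is a principal $T$-bundle over $X$ [H-K, A-D-H-L]. Hence $T_X=\sum\mathcal O(D_i)-\sum\mathcal O(L_j)-\rho\,\mathcal O$ in K-theory, and $c_1=\sum D_i-\sum L_j$.

The $D_i$ span the effective cone. Let $U\subset N_{\mathbf R}$ be the nonempty open cone where they are all positive. For $\lambda\in N_{\mathbf C}$ put
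$$V(\lambda)=\frac{\prod L_j\cdot\lambda}{\prod D_i\cdot\lambda},\qquad G(\lambda)=\frac{\prod\Gamma(1+D_i\cdot\lambda)}{\prod\Gamma(1+L_j\cdot\lambda)},\qquad M=VG=\frac{\prod\Gamma(D_i\cdot\lambda)}{\prod\Gamma(L_j\cdot\lambda)}.$$
The Laplace transform of a measure $\nu$ on $H^2(X,\mathbf R)$ is $\int e^{-\xi\cdot\lambda}d\nu(\xi)$. Lebesgue measures are normalized by the lattices.

Let $W_k$ be the scheme of $k$-jets of $W$. It has coordinates $x_{i,a}$ and equations $f_{j,a}$ for $0\le a\le k$, of degrees $(D_i,a)$ and $(L_j,a)$. The Cox ring of a Fano manifold has log terminal singularities [G-O-S-T], hence rational ones. The jet schemes of a local complete intersection with rational singularities are reduced, irreducible and of the expected dimension [M]. Therefore:

(2.1) *$W_k$ is an integral complete intersection of dimension $(k+1)(m-r)$.*

**Lemma.**— *For every nonzero $y\in N_{\mathbf R}$, the number $\kappa(y)=\sum|D_i\cdot y|-\sum|L_j\cdot y|$ is positive.*

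The function $\kappa$ is linear on the cones of a rational fan, so we may assume $y\in N$. Put $a_i=\max(D_i\cdot y,0)$ and $e_j=\max(L_j\cdot y,0)$, and take $k$ large.

If a jet of $\mathbf C^m$ satisfies $\operatorname{ord}x_i\geq a_i$ for all $i$, then every monomial of $f_j$ has order at least $e_j$. The jets of $W$ with this property are therefore defined by at most $(k+1)r-\sum e_j$ equations in a linear space of dimension $(k+1)m-\sum a_i$. They include the zero jet.

If some $a_i$ is positive, they form a proper closed subset of $W_k$, and (2.1) gives $\sum a_i>\sum e_j$. Otherwise all the $a_i$ and $e_j$ vanish. The first case occurs for at least one of $y$ and $-y$, and adding the two inequalities proves the Lemma. ∎

By the Lemma and Stirling's formula, $G(x+iy)$ decreases exponentially in $y$, locally uniformly for $x$ in a neighbourhood of $\overline U$. Put
$$g(\eta)=(2\pi)^{-\rho}\int_{N_{\mathbf R}}G(iy)e^{i\eta\cdot y}\,dy.$$
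Shifting the contour shows that $g$ and all its derivatives decrease exponentially. The Laplace transform of $g$ is $G$, and in particular $\int g=1$. Define
$$B(\xi)=\frac1{n!}\int\operatorname{vol}(\xi-\eta)\,g(\eta)\,d\eta.\tag{2.2}$$

**Proposition 2.**— *The function $B$ has Laplace transform $M$ on $U+iN_{\mathbf R}$. It is real analytic, positive and log-concave.*

For $\lambda\in U$ the Hilbert series of $R$ is
$$\sum_Lh^0(L)e^{-L\cdot\lambda}=\frac{\prod(1-e^{-L_j\cdot\lambda})}{\prod(1-e^{-D_i\cdot\lambda})}.$$
Replace $\lambda$ by $\varepsilon\lambda$, multiply by $\varepsilon^{n+\rho}$ and let $\varepsilon\to0$. The left side is a Riemann sum, and we find that $V$ is the Laplace transform of $\operatorname{vol}/n!$. So $B$ has Laplace transform $VG=M$. It is real analytic because $M$ decreases exponentially in the imaginary directions.

Apply the same scaling to the Hilbert function of $W_k$, for the grading by $\operatorname{Pic}X\oplus\mathbf Z$. Since $W_k$ is integral, the limit measure is the image, under a linear map, of a Lebesgue measure on a convex cone [O, K-K]. Multiply it by $e^{-w}$, where $w$ is the last coordinate, and project it to $H^2(X,\mathbf R)$. By Prékopa's theorem we obtain a log-concave measure. By (2.1) its Laplace transform is
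$$\Pi_k(\lambda)=\prod_{a=0}^k\frac{\prod_j(L_j\cdot\lambda+a)}{\prod_i(D_i\cdot\lambda+a)}.$$

Translate this measure by $-c_1\log k$ and multiply it by $k!^{m-r}$. The resulting measure $\nu_k$ has Laplace transform
$$M_k(\lambda)=k!^{\,m-r}\,k^{c_1\cdot\lambda}\,\Pi_k(\lambda).$$
Gauss's formula $\Gamma(u)=\lim k!\,k^u/u(u+1)\cdots(u+k)$ shows that $M_k\to M$. Lévy's continuity theorem, applied to $e^{-\xi\cdot\lambda_0}\nu_k$ with $\lambda_0\in U$, gives
$$\nu_k\longrightarrow B(\xi)\,d\xi\quad\text{weakly}.\tag{2.3}$$
So $B$ is nonnegative and log-concave. If it vanished at a point it would vanish on a half-space, which analyticity forbids. ∎

To compare $B$ with $Z$ we need some residues and the mirror theorem.

Remove from $H^2(X,\mathbf R)$ the hyperplanes spanned by subsets of the $D_i$. Choose a component $\mathfrak c$ of the complement whose closure contains $c_1$, and a rational ample class $\theta\in\mathfrak c$. For $S\subset\{1,\dots,m\}$, let $Y_S$ be the quotient stack $\mathbf C^S/\!/_\theta T$. It is a proper toric orbifold, and it is empty unless $\mathfrak c$ lies in the cone spanned by the $D_i$, $i\in S$.

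The Jeffrey–Kirwan residue $\operatorname{Res}$ attached to $\mathfrak c$ is a linear form on germs of meromorphic functions of $h\in N_{\mathbf C}$ with poles along the hyperplanes $D_i\cdot h=0$. It has the following properties [B-V, S-V].

(2.4) It is given by integration over a compact cycle which avoids these hyperplanes. The cycle can be taken arbitrarily close to $0$.

(2.5) For $\Phi$ holomorphic, $\operatorname{Res}\big(\Phi(h)/\prod_{i\in S}D_i\cdot h\big)=\int_{Y_S}\Phi$. Here linear forms in $h$ are read as divisor classes.

(2.6) Let $\Phi$ be a rational function whose denominator is a product of forms $D_i\cdot\lambda+a$, with $a\in\mathbf N$. On $\mathfrak c$, its inverse Laplace transform is the finite sum $\sum_{p\in N_{\mathbf Q}}\operatorname{Res}\big(\Phi(h-p)e^{\xi\cdot(h-p)}\big)$.

(Partial fractions reduce (2.6) to the case where all the poles pass through one point, which is the one treated in [B-V].)

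For $p\in N_{\mathbf Q}$ put $S(p)=\{i: D_i\cdot p\in\mathbf N\}$ and $S'(p)=\{j:L_j\cdot p\in\mathbf N\}$, where $0\in\mathbf N$. If $j\notin S'(p)$, then $f_j$ vanishes identically on $\mathbf C^{S(p)}$. So $F_p=X\cap Y_{S(p)}$ is the zero locus in $Y_{S(p)}$ of the $f_j$ with $j\in S'(p)$. Let $[F_p]\in H^*(X,\mathbf Q)$ be the image of the corresponding localized Euler class. The element $\exp(2\pi ip)$ of $T$ acts trivially on $\mathbf C^{S(p)}$, so $F_p$ is empty unless $p\in N$.

Put $(D)_d=\prod_{a=1}^d(D+az)$ for $d\geq0$, and $(D)_d=\prod_{a=d+1}^{-1}(D+az)^{-1}$ for $d<0$. The quasimap $I$-function of $W/\!/T$ has coefficients
$$I_\beta(z)=[F_\beta]\,\frac{\prod_j(L_j)_{L_j\cdot\beta}}{\prod_i(D_i)_{D_i\cdot\beta}}.$$
If $F_\beta\neq\emptyset$, then $\beta$ is nonnegative on every ample class, so $c_1\cdot\beta>0$ unless $\beta=0$. As $I_\beta$ is homogeneous of degree $-c_1\cdot\beta$, we have
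$$\sum I_\beta q^\beta=1+\frac{\varphi(q)}z+O(z^{-2}),\qquad \varphi(q)=\sum_{c_1\cdot\beta=1}\ell_\beta q^\beta,$$
where $\varphi$ is a finite sum with scalar coefficients.

The mirror theorem for quotients of affine local complete intersections ([CF-K, Z]; see [W] for the explicit form used here) needs no positivity of the $L_j$. In our situation it says that
$$\sum I_\beta(z)q^\beta=e^{\varphi(q)/z}\sum J_\beta(z)q^\beta.\tag{2.7}$$

**Proposition 3.**— *One has $Z(\xi)=e^{\varphi}B(\xi)$, where $\varphi$ is evaluated at $q^\beta=e^{-\xi\cdot\beta}$.*

Both sides are real analytic, so it suffices to prove this on a nonempty open set. Let $\mathfrak c^\vee$ be the dual cone of $\mathfrak c$. We take $\xi$ such that $\xi\cdot p>A|p|$ for all nonzero $p\in\mathfrak c^\vee$, where $A$ is a large constant. In the estimates below, the constants $C$ do not depend on $A$, $k$ or $p$.

The class $\xi+c_1\log k$ lies in $\mathfrak c$. By (2.6), the density of $\nu_k$ at $\xi$ is
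$$\sum_p e^{-\xi\cdot p}\operatorname{Res}\big(M_k(h-p)e^{\xi\cdot h}\big).\tag{2.8}$$
By (2.5), a point $p$ contributes only if $\mathfrak c$ lies in the cone spanned by those $D_i$ for which $D_i\cdot p\in\{0,\dots,k\}$. Such a point satisfies
$$p\in\mathfrak c^\vee,\qquad c_1\cdot p\geq0,\qquad |p|\le Ck,$$
and it belongs to a lattice which does not depend on $k$. We can therefore choose the cycle of (2.4) once for all, so that on it the numbers $D_i\cdot(h-p)$ stay at a positive distance from $\mathbf Z$.

Fix $\varepsilon>0$ such that $|p|\le\varepsilon k$ implies $|D_i\cdot p|\le k/2$ and $|L_j\cdot p|\le k/2$ for all $i,j$.

Suppose first that $|p|>\varepsilon k$. On the cycle,
$$\prod_{a=0}^k|D_i\cdot(h-p)+a|\geq C^{-k}k!,\qquad \prod_{a=0}^k|L_j\cdot(h-p)+a|\le C^kk!.$$
Since $c_1\cdot p\geq0$, this gives $|M_k(h-p)|\le C^k$. The total contribution of these points to (2.8) is $O(k^\rho C^ke^{-A\varepsilon k})$, which tends to $0$ when $A$ is large.

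Suppose now that $|p|\le\varepsilon k$. We have
$$\frac{M_k(\lambda)}{M(\lambda)}=\frac{\prod \epsilon_k(D_i\cdot\lambda)}{\prod \epsilon_k(L_j\cdot\lambda)},\qquad \epsilon_k(u)=\frac{k!\,k^u}{\Gamma(u+k+1)}.$$
For $|u|\le 2k/3$, Stirling's formula gives $\log\epsilon_k(u)=O\big((1+|u|)^2/k\big)$. Together with the reflection formula, it also gives
$$\log|M(h-p)|\le-(c_1\cdot p)\log(1+|p|)+C(1+|p|)$$
on the cycle. Hence $|M_k(h-p)|\le C^{1+|p|}$.

For $A$ large we may thus pass to the limit term by term in (2.8), locally uniformly in $\xi$. In view of (2.3),
$$B(\xi)=\sum_pe^{-\xi\cdot p}\operatorname{Res}\big(M(h-p)e^{\xi\cdot h}\big).$$

Near $h=0$ we can write
$$M(h-p)=\Phi_p(h)\,\frac{\prod_{j\in S'(p)}L_j\cdot h}{\prod_{i\in S(p)}D_i\cdot h}$$
with $\Phi_p$ holomorphic. By (2.5) the residue is $\int_X[F_p]\,\Phi_p\,e^\xi$, which vanishes unless $p=\beta\in N$. For an integer $d$, and with $z=-1$, the functional equation of $\Gamma$ gives
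$$\Gamma(D-d)=\frac{\Gamma(1+D)}{D\,(D)_d}\quad(d\geq0),\qquad \Gamma(D-d)=\frac{\Gamma(1+D)}{(D)_d}\quad(d<0).$$
The class defined by $G$ on $X$ is $\widehat\Gamma_X$, so $[F_\beta]\Phi_\beta=\widehat\Gamma_X\,I_\beta(-1)$. Therefore
$$B(\xi)=\sum_\beta e^{-\xi\cdot\beta}\int_Xe^\xi\,\widehat\Gamma_X\,I_\beta(-1),$$
and this equals $e^{-\varphi}Z(\xi)$ by (2.7). ∎

We can now prove the Theorem. The positivity of $Z$ follows from Propositions 2 and 3.

If $\ell_\beta\neq0$, the class $[F_\beta]$ has a nonzero component in degree $0$. Then $F_\beta=X$, so $D_i\cdot\beta\geq0$ for all $i$, and $\beta$ is positive on every big class. Consequently $\varphi$ and its derivatives are exponentially small at $s\xi$, locally uniformly for $\xi$ big.

On the other hand, by [L, Theorem 2.2.44],
$$|\operatorname{vol}(\xi)-\operatorname{vol}(\xi')|\le C\max(|\xi|,|\xi'|)^{n-1}|\xi-\xi'|.$$
Since $g$ decreases exponentially and has integral $1$, formula (2.2) gives $B(s\xi)=s^n\operatorname{vol}(\xi)/n!+O(s^{n-1})$, locally uniformly in $\xi$. This proves the Theorem. ∎

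*Remarks.*— 1) If $\varphi=0$, for instance if $X$ has index at least $2$, then $Z$ is log-concave and the formula of the Theorem holds for every $\xi$.

2) For a complete intersection of degree $(d_1,\dots,d_r)$ as in [B], with $n\geq 3$, one has $M=\Gamma(\lambda)^{n+r+1}/\prod\Gamma(d_j\lambda)$. Let $\iota$ be the index. Beauville's constant $\prod d_j^{d_j}$ is the limit of $\lambda^{\iota}M(\lambda)/M(\lambda+1)$ as $\lambda\to+\infty$, while the volume comes from the pole of $M$ at $\lambda=0$.

3) The hypothesis on the Cox ring enters through (2.1) and (2.7). I know no substitute for these statements for an arbitrary Fano manifold.

## 3. Application I: the minimal model program

The effective cone of $X$ is a finite union of Mori chambers [H-K]. Each of them corresponds to a $\mathbf Q$-factorial birational model $X'$. On this chamber the volume is the polynomial $\xi\mapsto(\xi_{X'})^n$, where $\xi_{X'}$ is the push-forward of $\xi$. Call this polynomial the *intersection form* of $X'$.

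Let $\xi$ lie in the interior of the chamber. In (2.2), evaluated at $s\xi$, we may replace the volume by the intersection form, up to an exponentially small error. This sharpens the Theorem to
$$Z(s\xi)=\int_{X'}e^{s\xi_{X'}}\,\frac{\prod\Gamma(1+D_{i,X'})}{\prod\Gamma(1+L_{j,X'})}+O(e^{-\delta s})\tag{3.1}$$
for some $\delta>0$. Thus each birational model contributes its own polynomial asymptotics to the single function $Z$.

The minimal model program with scaling of an ample class $\omega$ follows the chambers met by the ray $\omega+tK$, $t\geq0$.

**Proposition 4.**— *Let $X$ be a Fano manifold whose Cox ring is a complete intersection, and let $\omega$ be an ample class. On the interval where $\omega+tK$ is big, the function $t\mapsto\operatorname{vol}(\omega+tK)$ is locally polynomial outside at most $\sum b_{2i}(X)$ points.*

Differentiating $g$ in (2.2) shows that every derivative of $B$ is $O(s^n)$ at $s\xi$. By Proposition 3 the same holds for $Z$, locally uniformly for $\xi$ big. Condition (i) of Proposition 1 is therefore satisfied, and (ii) is the Theorem. ∎

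Two distinct intersection forms remain distinct on the line $\omega+tK$ when $\omega$ is general. Hence:

**Corollary.**— *For $\omega$ general, at most $\sum b_{2i}(X)$ birational steps of the minimal model program with scaling of $\omega$ change the intersection form.*

I do not claim this bound for the remaining steps. On singular Fano varieties there are flips which disappear under deformation [T], and the volume does not detect them.

**Example.**— Let $n\geq 5$, and let $Y\subset\mathbf P^{n-1}$ be a smooth hypersurface $f=0$ of degree $d$, with $2\le d\le n-3$. Let $X$ be the $\mathbf P^2$-bundle over $Y$ with Cox ring
$$\mathbf C[x_1,\dots,x_n,u_1,u_2,v]/(f(x)),$$
where $x_i$, $u_i$, $v$ have degrees $h$, $h'-h$, $h'$. The nef cone is spanned by $h$ and $h'$, and $c_1=(n-2-d)h+3h'$ is ample.

Crossing the ray of $h'$ flips the section $u_1=u_2=0$. The flipped variety is singular along a line, where its transversal singularity is the cone over $Y$. Counting monomials gives the volume, so for $\xi=\alpha h'+\gamma h$ big the Theorem reads
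$$\lim_{s\to\infty}\frac{n!}{s^n}Z(s\xi)=d\,\big((n-1)(\alpha+\gamma)^n-n\gamma(\alpha+\gamma)^{n-1}+\max(\gamma,0)^n\big).$$
The classical term $\xi^n$ is the same expression with $\gamma^n$ in place of $\max(\gamma,0)^n$. For $\gamma<0$, the rational curves of $X$ thus contribute exactly $-d\gamma^n$ in the limit.

## 4. Application II: symplectic invariance

The definition of $Z$ involves only Chern classes and genus zero Gromov–Witten invariants. These depend only on the deformation class of the symplectic structure.

**Proposition 5.**— *Let $X$ and $X'$ be Fano manifolds whose Cox rings are complete intersections. Let $u:X\to X'$ be a diffeomorphism which takes a Kähler form of $X'$ to a symplectic form deformation equivalent to a Kähler form of $X$. Then $u^*:H^2(X',\mathbf R)\to H^2(X,\mathbf R)$ preserves the volume function, the effective cone and the movable cone.*

Identify the two cohomology rings by $u^*$. The central charges then coincide. By the Theorem, the two volume functions agree on the intersection $\Omega$ of the two big cones, which is nonempty because it contains $c_1$.

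Suppose that $\Omega$ is strictly smaller than, say, the big cone of $X$. Then some boundary point of $\Omega$ is big on $X$ and not on $X'$. One volume is positive there and the other is zero, which contradicts their continuity. So the big cones agree, and hence so do the effective cones and the volume functions.

Finally, let $D$ be a big $\mathbf R$-divisor and $E$ an effective one. By [F-K-L], $\operatorname{vol}(D-E)=\operatorname{vol}(D)$ if and only if $E$ is contained in the negative part of the divisorial Zariski decomposition of $D$. A big class $\xi$ is therefore movable exactly when $\operatorname{vol}(\xi-\eta)<\operatorname{vol}(\xi)$ for every nonzero effective class $\eta$. This condition is preserved by $u^*$. ∎

## References

[A-G-I-S] M. Abouzaid, S. Ganatra, H. Iritani, N. Sheridan: *The Gamma and Strominger–Yau–Zaslow conjectures: a tropical approach to periods*. Geom. Topol. **24** (2020).

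[A-L] K. Aleshkin, C.-C. M. Liu: *Higgs–Coulomb correspondence and wall-crossing in abelian GLSMs*. Preprint (2023).

[A-D-H-L] I. Arzhantsev, U. Derenthal, J. Hausen, A. Laface: *Cox rings*. Cambridge University Press (2015).

[B] A. Beauville: *Quantum cohomology of complete intersections*. Mat. Fiz. Anal. Geom. **2** (1995).

[B-V] M. Brion, M. Vergne: *Arrangement of hyperplanes I: rational functions and Jeffrey–Kirwan residue*. Ann. Sci. École Norm. Sup. **32** (1999).

[CF-K] I. Ciocan-Fontanine, B. Kim: *Wall-crossing in genus zero quasimap theory and mirror maps*. Algebr. Geom. **1** (2014).

[D] J.-P. Demailly: *Holomorphic Morse inequalities and the Green–Griffiths–Lang conjecture*. Pure Appl. Math. Q. **7** (2011).

[F-K-L] M. Fulger, J. Kollár, B. Lehmann: *Volume and Hilbert function of $\mathbf R$-divisors*. Michigan Math. J. **65** (2016).

[G-L-O] A. Gerasimov, D. Lebedev, S. Oblezin: *Archimedean L-factors and topological field theories I*. Commun. Number Theory Phys. **5** (2011).

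[G1] A. Givental: *Homological geometry I. Projective hypersurfaces*. Selecta Math. **1** (1995).

[G2] A. Givental: *Equivariant Gromov–Witten invariants*. Internat. Math. Res. Notices (1996).

[G-O-S-T] Y. Gongyo, S. Okawa, A. Sannai, S. Takagi: *Characterization of varieties of Fano type via singularities of Cox rings*. J. Algebraic Geom. **24** (2015).

[G-W] E. González, C. Woodward: *Quantum cohomology and toric minimal model programs*. Adv. Math. **353** (2019).

[H-R] K. Hori, M. Romo: *Exact results in two-dimensional (2,2) supersymmetric gauge theories with boundary*. arXiv:1308.2438.

[H-K] Y. Hu, S. Keel: *Mori dream spaces and GIT*. Michigan Math. J. **48** (2000).

[I1] H. Iritani: *An integral structure in quantum cohomology and mirror symmetry for toric orbifolds*. Adv. Math. **222** (2009).

[I2] H. Iritani: *Quantum cohomology and periods*. Ann. Inst. Fourier **61** (2011).

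[I3] H. Iritani: *Quantum cohomology of blowups*. arXiv:2307.13555.

[K-K-P-Y] L. Katzarkov, M. Kontsevich, T. Pantev, T. Y. Yu: *Birational invariants from Hodge structures and quantum multiplication*. arXiv:2508.05105.

[K-K] K. Kaveh, A. Khovanskii: *Newton–Okounkov bodies, semigroups of integral points, graded algebras and intersection theory*. Ann. of Math. **176** (2012).

[L] R. Lazarsfeld: *Positivity in algebraic geometry I*. Springer (2004).

[M] M. Mustaţă: *Jet schemes of locally complete intersection canonical singularities*. Invent. Math. **145** (2001).

[O] A. Okounkov: *Brunn–Minkowski inequality for multiplicities*. Invent. Math. **125** (1996).

[S-V] A. Szenes, M. Vergne: *Toric reduction and a conjecture of Batyrev and Materov*. Invent. Math. **158** (2004).

[T] B. Totaro: *Jumping of the nef cone for Fano varieties*. J. Algebraic Geom. **21** (2012).

[W] J. Wang: *A mirror theorem for Gromov–Witten theory without convexity*. arXiv:1910.14440.

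[Z] Y. Zhou: *Quasimap wall-crossing for GIT quotients*. Invent. Math. **227** (2022).
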